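\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{natbib}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sd}{\underline{d}}

\begin{document}

\title{A short convergence proof for the dynamic auction\\ for multilateral collaboration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the auction of Huang (2024), which reaches a stable outcome in a market for multilateral contracts with integer valuations and gross complements. We give a short, self-contained proof of its convergence. The proof rests on one observation: no agent's smallest demand set ever gains an element.
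\end{abstract}

\section{Introduction}\label{Sec_intro}

An ascending auction stops for a simple reason. Prices only rise, and nobody keeps asking for an item at an arbitrarily high price. This reason seems unavailable when contracts are allocated instead of items. The payments within a contract add up to zero, so every increase for one participant comes with a cut for another.

This paper shows that the simple reason still applies to the auction of \cite{H24}. The auction operates in the market of \cite{RY20} (henceforth, RY) without externalities, where groups of agents sign contracts made of a nonmonetary part, the primitive contract, and transfers. In each round the auctioneer collects the agents' demand sets and shifts payments along chains of agents and primitive contracts. Huang's main theorem states that, with integer valuations, gross complements, and truthful reports, a stable outcome is reached in finitely many rounds. We prove this theorem for the same auction, from every balanced integer starting price, and for every choice of chains that its rules permit.

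The original proof shows that each chain lowers a Lyapunov function by one. This requires a bound on the utility of \emph{every} set of primitive contracts at the new prices, which is delicate because an agent may occur many times in a chain. Optimal and suboptimal sets are treated separately, as are the last agent of the chain and the others. An induction then runs over the number of links that a set violates, supported by an auxiliary lemma that lowers this number for a union and an intersection simultaneously \citep[Lemmas 6 and 7]{H24}. Stability of the output is deduced from two welfare theorems and RY's characterization of stable outcomes.

We look at \emph{one} set for each agent, her smallest demand set at the new prices. A single application of supermodularity shows that it lies inside her smallest demand set at the old prices (Lemma \ref{lma_shrink}). The auction never cuts an agent's price inside that set, so it stops as an ascending auction does. The Lyapunov function, the induction with its auxiliary lemma, and the separate treatment of the last agent all drop out. We also check stability from the definition, so the proof invokes no outside result.

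\subsection{Related literature}

The auction, its verification procedure, and the notion of a complements chain are due to \cite{H24}. Our proofs that the procedure recognizes equilibrium prices and that a chain exists are condensed versions of the arguments there. RY established that stable outcomes exist and characterized them by competitive equilibria; the stability assertion in Lemma \ref{lma_verify} is one direction of their result. We verify it by the usual device of summing payments over a blocking coalition (see, e.g., \citealp{HKNOW13}). Lemma \ref{lma_GC} is also known: gross complementarity is equivalent to supermodularity by RY and \cite{Y23}, and the maximizers of a supermodular function form a lattice (see \citealp{T78}). Our contribution is Lemma \ref{lma_shrink} and its use to prove termination.

Termination through rising prices is familiar from \cite{KC82} and \cite{DGS86}. \cite{A06} and \cite{SY09} analyzed auctions for indivisible goods with a Lyapunov function, the method that \cite{H24} adopted; see \cite{MS26} for a recent treatment.

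Complements chains resemble the shortest augmenting paths of \cite{F78} and \cite{LM82} for flows under submodular constraints, which \cite{K12} applied to sums of submodular functions. The central technical facts in that literature are that augmenting along a shortest path preserves feasibility and does not decrease distance labels; see \cite{FZ92} and the account in \citet[Section 2]{ENV17}. The first fact is the analogue of Huang's bound on the utility of every set, and Lemma \ref{lma_shrink} is in the spirit of the second. Arranging elements in layers and taking unions and intersections with optimal sets are standard techniques there. Our argument is short because the monotonicity we need can be proved directly, after which no counterpart of feasibility is required.

\subsection{Pricing out strong demands}

Consider a supplier and a builder who can sign a delivery $w$, and a client who can sign a construction job $w'$ with the builder. Signing nothing is worth $0$ to everyone. The supplier values $w$ at $-3$, and the client values $w'$ at $2$. The builder values the pair at $0$ and either one alone at $-3$. At zero prices the client insists on $w'$, the builder accepts $w'$ only together with $w$, and the supplier refuses $w$. The auctioneer has the client pay the builder one more unit, and the builder pay the supplier one more unit. The builder does not come to insist on anything, because his gain on $w'$ is offset by his loss on $w$. After two such rounds the client no longer insists on $w'$, and the auction ends with no contract signed.

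The general case follows the same pattern. In every round that adjusts prices, someone is charged more for a primitive contract on which she insists. Nobody is charged less for one on which she insists, and nobody begins to insist on a new one. Only the last assertion needs an argument.

Section \ref{Sec_M} sets out the market. Section \ref{Sec_analysis} recalls how the auctioneer tests a price vector and records the nested demand sets that the test produces. Section \ref{Sec_auction} describes the auction and proves the theorem. The Appendix contains the proofs of the two preliminary lemmata.

\section{Model}\label{Sec_M}

\subsection{Multilateral cooperation}

Let $I$ be a finite set of agents and $\Omega$ a finite set of \textbf{primitive contracts}. Each $w\in\Omega$ has a set $N(w)\subseteq I$ of at least two participants. A \textbf{contract} is a pair $(w,\bt)$ with $w\in\Omega$, $\bt\in\mathbb{R}^{N(w)}$, and $\sum_{i\in N(w)}t_i=0$, where $t_i$ is the payment made by $i$. Let $X$ be the set of all contracts. For $Y\subseteq X$, let $\tau(Y)$ and $N(Y)$ be the sets of primitive contracts and of agents that occur in $Y$. For $Y\subseteq X$ and $\Phi\subseteq\Omega$, the subsets $Y_i$ and $\Phi_i$ consist of the elements in which $i$ participates.

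Agent $i$ has a valuation $v_i:2^{\Omega_i}\to\mathbb{R}$. Her utility from $Y\subseteq X_i$ is
\[
u_i(Y)\equiv v_i(\tau(Y))-\sum_{(w,\bt)\in Y}t_i
\]
if no primitive contract is repeated in $Y$, and $-\infty$ otherwise. Let $C_i(Y)$ be the collection of subsets of $Y$ that maximize $u_i$.

An \textbf{outcome} is a set $Y\subseteq X$ with no repeated primitive contract. It is \textbf{individually rational} if $Y_i\in C_i(Y_i)$ for every $i$. It is \textbf{blocked} by a nonempty $Z\subseteq X\setminus Y$ if every $i\in N(Z)$ has a choice $Y^i\in C_i(Y_i\cup Z_i)$ with $Z_i\subseteq Y^i$.

\begin{definition}
A \textbf{stable} outcome is an individually rational outcome that no set blocks.
\end{definition}

\subsection{Competitive equilibria}

A price vector $\bp$ assigns a price $p_i^w$ to every $w\in\Omega$ and $i\in N(w)$. We write $\bp^w\equiv(p_i^w)_{i\in N(w)}$ and call $\bp$ \textbf{balanced} if the entries of each $\bp^w$ sum to zero. For $S\subseteq\Omega_i$, put
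\[
p_i(S)\equiv\sum_{w\in S}p_i^w,\qquad
U_i(S,\bp)\equiv v_i(S)-p_i(S),\qquad
V_i(\bp)\equiv\max_{T\subseteq\Omega_i}U_i(T,\bp).
\]
The sets attaining the maximum are agent $i$'s \textbf{demand sets} at $\bp$. They depend only on her own prices $\bp_i\equiv(p_i^w)_{w\in\Omega_i}$.

\begin{definition}
For $\Phi\subseteq\Omega$ and a balanced $\bp$, the pair $(\Phi,\bp)$ is a \textbf{competitive equilibrium} if $\Phi_i$ is a demand set of $i$ at $\bp$ for every $i$. When such a $\Phi$ exists, $\bp$ is an \textbf{equilibrium price vector}.
\end{definition}

\subsection{Gross complements}

\begin{definition}
Primitive contracts are \textbf{gross complements} for agent $i$ if, whenever $\bq_i\leq\bp_i$ and $S$ is one of her demand sets at $\bp_i$, one of her demand sets at $\bq_i$ contains $\{w\in S\mid q_i^w=p_i^w\}$.
\end{definition}

From now on we assume this condition for all agents. We use it only through the next lemma.

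\begin{lemma}\label{lma_GC}
Each valuation is supermodular: for all $S,A\subseteq\Omega_i$,
\begin{equation}\label{super}
v_i(S)-v_i(S\cap A)\leq v_i(S\cup A)-v_i(A).
\end{equation}
An agent's demand sets at a given price vector are closed under union and intersection.
\end{lemma}

\section{Demand analysis}\label{Sec_analysis}

\subsection{Verifying equilibrium price vectors}\label{Sec_verify}

Fix a balanced $\bp$. By Lemma \ref{lma_GC}, agent $i$ has a smallest demand set $\sd_i(\bp)$. She \textbf{strongly demands} its elements. Let $H\equiv\bigcup_{i\in I}\sd_i(\bp)$ and $\Omega^1\equiv\Omega$. The auctioneer tests $\bp$ as follows.\footnote{Our $A_i^k$ is written $\overline{\mathrm{d}}^k_i(\bp_i)$ in \cite{H24}, where the elements of $G^k$ are called level-$k$ partially agreeable.}

\bigskip
\noindent\textbf{The verification procedure}

\medskip
\noindent Step $k$, $k\geq1$: Let $A_i^k$ be the union of those demand sets of $i$ that are contained in $\Omega^k$. Let $G^k$ be the set of all $w$ that belong to $A_j^k$ for some, but not all, $j\in N(w)$.
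\begin{description}
\item[(i)] If $G^k=\emptyset$, \textbf{accept} $\bp$ and output $\{(w,\bp^w)\mid w\in\bigcup_{i\in I}A_i^k\}$.
\item[(ii)] If $G^k\cap H\neq\emptyset$, \textbf{reject} $\bp$.
\item[(iii)] Otherwise, set $\Omega^{k+1}\equiv\Omega^k\setminus G^k$ and continue with Step $k+1$.
\end{description}

Since $\Omega^k$ shrinks strictly in case (iii), the procedure accepts or rejects at some step, which we always denote by $s$.

\begin{lemma}\label{lma_verify}
The procedure accepts $\bp$ if and only if $\bp$ is an equilibrium price vector. In that case its output is a stable outcome.
\end{lemma}

\subsection{Layers}

No element of $H$ is ever removed, so $\sd_i(\bp)\subseteq\Omega^k$ for $1\leq k\leq s$. Thus $A_i^k$ is the union of a nonempty family of demand sets and is itself a demand set. We add a term at each end of the sequence:
\begin{equation}\label{nested}
A_i^0\equiv\Omega_i\ \supseteq\ A_i^1\ \supseteq\ \cdots\ \supseteq\ A_i^s\ \supseteq\ A_i^{s+1}\equiv\sd_i(\bp).
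\end{equation}
For $1\leq k\leq s+1$, we call $A_i^{k-1}\setminus A_i^k$ the \textbf{$k$th layer} of agent $i$. Her layers are disjoint from one another and from $\sd_i(\bp)$. Moreover, for $1\leq k\leq s$,
\begin{equation}\label{previous}
w\in G^k\quad\text{implies}\quad w\in A_j^{k-1}\ \text{ for all }j\in N(w).
\end{equation}
This is trivial for $k=1$. For $k\geq2$, some participant $j$ has $w\in A_j^k\subseteq A_j^{k-1}$. Since $w\in\Omega^k$, we have $w\notin G^{k-1}$, and so $w\in A_j^{k-1}$ for every participant $j$.

\section{The dynamic auction}\label{Sec_auction}

\subsection{Complements chain}

\begin{definition}\label{def_chain}
Suppose $\bp$ is rejected at Step $s$. A \textbf{complements chain} at $\bp$ is a sequence $i^1w^1i^2\cdots w^si^{s+1}$, with $i^l,i^{l+1}\in N(w^l)$, such that
\begin{description}
\item[(i)] $w^l\in G^l$ and $w^l\in A^l_{i^{l+1}}\setminus A^l_{i^l}$ for $1\leq l\leq s$;
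\item[(ii)] $i^{s+1}$ strongly demands $w^s$;
\item[(iii)] for $2\leq l\leq s$, every demand set of $i^l$ that contains $w^l$ also contains $w^{l-1}$.\footnote{\cite{H24} also asks in (iii) that some demand set of $i^l$ contain $w^l$. By (\ref{previous}), the set $A^{l-1}_{i^l}$ always does, so the two definitions agree.}
\end{description}
\end{definition}

\begin{lemma}\label{lma_chain}
There is a complements chain at every rejected price vector.
\end{lemma}

\begin{proof}
Take $w^s\in G^s\cap H$ and an agent $i^{s+1}$ who strongly demands it. Then $w^s\in A^s_{i^{s+1}}$ by (\ref{nested}). We proceed backward. Given $w^l\in G^l$, take $i^l\in N(w^l)$ with $w^l\notin A^l_{i^l}$, and stop if $l=1$. If $l\geq2$, the demand set $A^{l-1}_{i^l}$ contains $w^l$ by (\ref{previous}). Let $B$ be the smallest demand set of $i^l$ containing $w^l$. We have $B\subseteq A^{l-1}_{i^l}\subseteq\Omega^{l-1}$, whereas $B\not\subseteq\Omega^l$ because $w^l\notin A^l_{i^l}$. Hence $B$ meets $G^{l-1}$, and any $w^{l-1}\in B\cap G^{l-1}$ continues the chain.
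\end{proof}

\subsection{Price adjustment at a non-equilibrium price vector}

\textbf{Adjusting} $\bp$ along a complements chain produces the vector $\bq$ with
\begin{equation}\label{adjust}
q^{w^l}_{i^l}=p^{w^l}_{i^l}-1\qquad\text{and}\qquad q^{w^l}_{i^{l+1}}=p^{w^l}_{i^{l+1}}+1\qquad\text{for }1\leq l\leq s,
\end{equation}
and with all other prices unchanged. The sets $G^l$ are disjoint and $i^l\neq i^{l+1}$, so these $2s$ coordinates are distinct, and $\bq$ is balanced. By (\ref{previous}) and Definition \ref{def_chain}(i), the $l$th cut falls in the $l$th layer of the agent who receives it:
\begin{equation}\label{cut}
w^l\in A^{l-1}_{i^l}\setminus A^l_{i^l}.
\end{equation}
However often agent $i$ occurs in the chain, she therefore receives at most one cut in each layer and none in $\sd_i(\bp)$. This leads to the main step of the proof.

\begin{lemma}\label{lma_shrink}
Suppose the valuations and $\bp$ are integer-valued, and $\bq$ is obtained by adjusting $\bp$ along a complements chain. Then $\sd_i(\bq)\subseteq\sd_i(\bp)$ for every agent $i$.
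\end{lemma}

\begin{proof}
Suppose $S\equiv\sd_i(\bq)$ is not contained in $\sd_i(\bp)=A_i^{s+1}$. Let $l\geq1$ be the least index with $S\not\subseteq A_i^l$. Then $R\equiv S\setminus A_i^l$ is a nonempty subset of the $l$th layer of $i$, and
\begin{equation}\label{key}
q_i(R)\ <\ v_i(S)-v_i(S\cap A_i^l)\ \leq\ v_i(S\cup A_i^l)-v_i(A_i^l)\ \leq\ p_i(R).
\end{equation}
The first inequality holds because $S$ is the smallest demand set at $\bq$, the second is (\ref{super}), and the third holds because $A_i^l$ is a demand set at $\bp$.

So agent $i$ has received a cut in $R$, and by (\ref{cut}) only the $l$th cut can lie there. Hence $l\leq s$, $i=i^l$, $w^l\in R$, and $q_i(R)\geq p_i(R)-1$. As all terms of (\ref{key}) are integers, its last inequality must be an equality. That is, $S\cup A_i^l$ is a demand set at $\bp$, and it contains $w^l$.

For $l=1$ this is impossible, since $w^1\notin A_i^1$ and $A_i^1$ is the union of all her demand sets. For $l\geq2$, Definition \ref{def_chain}(iii) gives $w^{l-1}\in S\cup A_i^l$. Since $w^{l-1}$ was removed at Step $l-1$, it is not in $A_i^l$, so it is in $R$. Its price for $i$ has risen by one, which cancels the only cut in $R$. Thus $q_i(R)\geq p_i(R)$, contradicting (\ref{key}).
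\end{proof}

\subsection{The formal procedure of the auction}

\noindent\textbf{The dynamic auction} \citep{H24}

\medskip
\noindent The auctioneer starts from any balanced integer price vector $\bp^{(1)}$.

\medskip
\noindent Round $r$, $r\geq1$: The agents report all their demand sets at $\bp^{(r)}$, and the auctioneer runs the verification procedure. If the procedure accepts, the auction ends with its output. If it rejects, she selects one or more complements chains at $\bp^{(r)}$, no two of which share an agent, and obtains $\bp^{(r+1)}$ by applying (\ref{adjust}) to each of them.

\begin{theorem}[\citealp{H24}]
Suppose that every agent has an integer-valued valuation, regards primitive contracts as gross complements, and reports truthfully. Then the dynamic auction ends after finitely many rounds with a stable outcome.
\end{theorem}

\begin{proof}
Every round can be carried out by Lemma \ref{lma_chain}, and prices remain balanced and integer. By Lemma \ref{lma_verify}, it suffices to show that the auction ends. In any round an agent belongs to at most one selected chain, so Lemma \ref{lma_shrink} gives
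\[
\sd_i(\bp^{(1)})\supseteq\sd_i(\bp^{(2)})\supseteq\cdots\qquad\text{for every }i\in I.
\]
If the auction never ends, some pair $(i,w)$ is the last agent and the last primitive contract of a selected chain in infinitely many rounds. In these rounds $i$ strongly demands $w$ and her price for $w$ rises by one. By the inclusions above, she strongly demands $w$ in \emph{all} rounds, so by (\ref{cut}) this price is never cut. It therefore eventually exceeds $\max v_i-\min v_i$. From then on no demand set of $i$ contains $w$, a contradiction.
\end{proof}

Although we did not need it, the exact descent of the Lyapunov function $\sum_{i\in I}V_i$ \citep[Lemma 6]{H24} follows quickly. In the setting of Lemma \ref{lma_shrink}, the maximum $V_i(\bq)$ is attained at a subset of $\sd_i(\bp)$. This set contains none of $w^1,\ldots,w^{s-1}$, and $i$ receives no cut in it. If $i\neq i^{s+1}$, her prices in it are thus unchanged, and $V_i(\bq)=V_i(\bp)$. If $i=i^{s+1}$, the whole set now yields $V_i(\bp)-1$, and its proper subsets yielded at most that much already at $\bp$; hence $V_i(\bq)=V_i(\bp)-1$. So the bound on the number of rounds implicit in the original proof is retained.

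\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lma_GC}]
Let $w\in\Omega_i$ and $B\subseteq B'\subseteq\Omega_i\setminus\{w\}$, and fix $M>\max v_i-\min v_i$. A demand set contains everything priced at $-M$ and nothing priced at $M$. Price $w$ at $v_i(B\cup\{w\})-v_i(B)$, the elements of $B$ at $-M$, and the rest at $M$. The demand sets are then $B$ and $B\cup\{w\}$. Now lower the prices in $B'\setminus B$ to $-M$. By gross complementarity some demand set still contains $w$, and it can only be $B'\cup\{w\}$. Comparing it with $B'$ gives
\[
v_i(B\cup\{w\})-v_i(B)\leq v_i(B'\cup\{w\})-v_i(B').
\]
To obtain (\ref{super}), add the elements of $S\setminus A$ one at a time to both $S\cap A$ and $A$, and sum the resulting inequalities.

Since payments are additive, (\ref{super}) gives
\[
U_i(S,\bp)+U_i(A,\bp)\leq U_i(S\cap A,\bp)+U_i(S\cup A,\bp).
\]
If $S$ and $A$ are demand sets, the left side is $2V_i(\bp)$, so both terms on the right equal $V_i(\bp)$.
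\end{proof}

\bigskip

\begin{proof}[Proof of Lemma \ref{lma_verify}]
Let $(\Psi,\bp)$ be any competitive equilibrium. If $\Psi\subseteq\Omega^k$, then $\Psi_i\subseteq A_i^k$ for all $i$, and hence $\Psi\cap G^k=\emptyset$. Starting from $\Omega^1=\Omega$, we obtain
\begin{equation}\label{survive}
\Psi\subseteq\Phi\equiv\bigcup_{i\in I}A_i^s\qquad\text{and}\qquad\Psi\cap G^s=\emptyset.
\end{equation}
As $H\subseteq\Psi$, the procedure does not reject $\bp$. Conversely, if it accepts, then $G^s=\emptyset$ gives $\Phi_i=A_i^s$ for all $i$, so $(\Phi,\bp)$ is a competitive equilibrium.

In that case the output $Y=\{(w,\bp^w)\mid w\in\Phi\}$ satisfies $u_i(Y_i)=V_i(\bp)$ for all $i$ and is thus individually rational. Suppose $Z$ blocks $Y$ with choices $Y^i$ for $i\in N(Z)$, and put $Y^i\equiv Y_i$ for the other agents. Since $u_i(Y^i)\geq u_i(Y_i)$, no $Y^i$ repeats a primitive contract, and
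\[
V_i(\bp)\ \leq\ u_i(Y^i)\ =\ U_i(\tau(Y^i),\bp)+\sum_{(w,\bt)\in Z_i}(p_i^w-t_i).
\]
When we sum over $i$, the last terms cancel because prices and transfers are balanced. Since $U_i(\tau(Y^i),\bp)\leq V_i(\bp)$ for each $i$, every $\tau(Y^i)$ must be a demand set. By Lemma \ref{lma_GC}, so is $\tau(Y^i)\cup\Phi_i=(\tau(Z)\cup\Phi)_i$. Hence $(\tau(Z)\cup\Phi,\bp)$ is a competitive equilibrium, and (\ref{survive}) gives $\tau(Z)\subseteq\Phi$.

Now take any $(w,\bt)\in Z$. We have $(w,\bp^w)\in Y$, so each $i\in N(w)$ could replace $(w,\bt)$ by $(w,\bp^w)$ in her choice $Y^i$. Therefore $t_i\leq p_i^w$ for all $i\in N(w)$. Both sides sum to zero, so $\bt=\bp^w$. This contradicts $Z\subseteq X\setminus Y$.
\end{proof}

\end{document}
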